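\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\div}{\operatorname{div}}

\title[Tubular horizons by elementary barriers]
{Tubular outermost apparent horizons by elementary barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dahl and Larsson proved that a small mass spread over a compact submanifold
\(S \subset \R^n\) of codimension at least three has an outermost apparent
horizon which is a graph over the unit normal bundle of \(S\).
We give a short proof, in all dimensions, which uses no geometric measure theory.
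\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Time symmetric initial data for an isolated gravitating system consist of an
asymptotically Euclidean manifold of nonnegative scalar curvature.
Black holes show up in such data through the outermost apparent horizon.
To produce a horizon of a given topology one has to do two things: find a
minimal hypersurface with that topology, and show that no trapped hypersurface
reaches beyond it.
The second task concerns hypersurfaces of unknown shape and position, and it is
usually handled with the compactness and regularity theory of minimal
hypersurfaces.
In this paper we show that for the examples of Dahl and Larsson \cite{DL} it can
be handled with the second derivative test.

\subsection*{Outermost apparent horizons}

Our definitions are those of \cite{DL}.
The mean curvature of a hypersurface is the tangential divergence of its chosen
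unit normal, so it is positive for a round sphere with the outward normal.
A smooth compact hypersurface which cuts off the asymptotically Euclidean end is
\emph{weakly outer trapped} if its mean curvature towards that end is nowhere
positive.
The regions enclosed by all such hypersurfaces together make up the
\emph{trapped region}, whose boundary is the \emph{outermost apparent horizon}.

When the scalar curvature is nonnegative, a smooth outermost apparent horizon
admits a metric of positive scalar curvature.
This goes back to Hawking \cite{HE} in dimension three, and to Galloway and
Schoen \cite{GS}, \cite{Galloway} in general.
In the opposite direction, Chru\'sciel and Mazzeo \cite{CM} found horizons
consisting of many spheres, and Schwartz \cite{Schwartz} studied horizons which
are products of two spheres (see the comments on that paper in \cite{DL}).
Dahl and Larsson realized the unit normal bundle of every compact submanifold of
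\(\R^n\) of codimension at least three.

The proof in \cite{DL} finds the horizon by minimizing perimeter outside
obstacles.
It relies on the regularity theory for minimizers, on repeated use of the
Schoen--Simon compactness theorem \cite{SS}, and on the Solomon--White maximum
principle for varifolds \cite{SW}.
The general regularity theorems for the boundary of the trapped region, due to
Eichmair \cite{Eichmair} and Larsson \cite{Larsson}, also rest on geometric
measure theory.
None of these results is needed here.

\subsection*{Statement of results}

Throughout, \(S \subset \R^n\) is a nonempty compact embedded smooth submanifold
without boundary, of dimension \(m \leq n-3\).
It may be disconnected or nonorientable.
Its unit normal bundle \(UNS\) consists of the pairs \((p,\omega)\) with
\(p \in S\) and \(\omega\) a unit normal vector at \(p\).
We write \(\delta\) for the Euclidean metric, set \(k \coloneqq n-m-2 \geq 1\),
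and define on \(\R^n \setminus S\)
\[
v(x) \coloneqq \int_S |x-q|^{2-n} \, dq,
\qquad
u_\epsilon \coloneqq 1 + \epsilon^k v,
\qquad
g_\epsilon \coloneqq u_\epsilon^{4/(n-2)} \delta .
\]
The metric \(g_\epsilon\) is scalar flat and has an asymptotically Euclidean end.
We give new proofs of the following two theorems.

\begin{thm}[{\cite[Theorem~1.1]{DL}}]\label{thm:main}
For every sufficiently small \(\epsilon > 0\) there is a smooth positive function
\(f_\epsilon\) on \(UNS\) such that the outermost apparent horizon of
\((\R^n \setminus S, g_\epsilon)\) is the normal graph
\[
\Sigma_\epsilon
= \{ p + \epsilon f_\epsilon(p,\omega)\,\omega \mid (p,\omega) \in UNS \}.
\]
This graph lies in a tubular neighborhood of \(S\) and is diffeomorphic to \(UNS\).
\end{thm}

\begin{thm}[{\cite[Theorem~1.2]{DL}}]\label{thm:filled}
For every sufficiently small \(\epsilon > 0\), the hypersurface
\(\Sigma_\epsilon\) is also the outermost apparent horizon of an asymptotically
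Euclidean metric of nonnegative scalar curvature on all of \(\R^n\).
\end{thm}

To explain the argument, consider a hypersurface with Euclidean unit normal
\(\nu\) and Euclidean mean curvature \(H\).
By the formula for a conformal change, its mean curvature in \(g_\epsilon\) is
\(u_\epsilon^{-n/(n-2)} \Theta_\epsilon\), where
\begin{equation}\label{eq:Theta}
\Theta_\epsilon \coloneqq u_\epsilon H + c\,\partial_\nu u_\epsilon,
\qquad
c \coloneqq \frac{2(n-1)}{n-2}.
\end{equation}
We call \(K \subset \R^n\) a \emph{trapped domain} for \(g_\epsilon\) if it is a
compact smooth \(n\)-dimensional submanifold with boundary, \(\partial K\) is
disjoint from \(S\), and \(\Theta_\epsilon \leq 0\) on \(\partial K\) for the
outward normal.
The trapped region is the union of the sets \(K \setminus S\).
We will show that there is a largest trapped domain.
It contains \(S\) and has connected complement, so it makes no difference whether
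these two conditions are added to the definition.

The main observation is that \(\Theta_\epsilon\) is an affine function of
\(\epsilon^k\).
Hence, on any hypersurface and for any \(\lambda > 0\),
\begin{equation}\label{eq:affine}
\Theta_\epsilon
= (\epsilon/\lambda)^k \, \Theta_\lambda
+ \bigl(1 - (\epsilon/\lambda)^k\bigr) H .
\end{equation}
Perturbing a thin tube around \(S\) gives a hypersurface \(\Sigma_\lambda\) with
\(\Theta_\lambda = 0\) and \(H > 0\).
By \eqref{eq:affine} it has \(\Theta_\epsilon > 0\) for all \(\epsilon < \lambda\).
Thus \emph{the minimal hypersurfaces for larger values of the parameter are
barriers for \(g_\epsilon\)}, and they sweep all the way down to
\(\Sigma_\epsilon\).
To start the sweep we must know that trapped domains lie near \(S\).
This follows by maximizing one explicit function over the domain.

Several ingredients have been used before.
The cylindrical limit and its minimal radius in Section~\ref{sec:rescaling} are
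from \cite[Corollary~2.3 and Lemma~3.3]{DL}; we derive them again.
Perturbing tubes by a fixed point argument is the method of Mazzeo and Pacard
\cite{MP} and of Mahmoudi, Mazzeo and Pacard \cite{MMP} for constant mean
curvature.
Our case is much easier than theirs, since the linearized operator obeys the
maximum principle.
For nearly Schwarzschild necks in dimension three, barriers obtained from the
implicit function theorem appear in \cite[Section~3]{CM}.
The function in Section~\ref{sec:location} is built from a Riesz potential, and
the two properties of it that we verify are known from the work of Harvey and
Lawson on removable singularities \cite[Section~10]{HL}.
What we add is the use of \eqref{eq:affine} and of this potential to control all
trapped domains directly.

\subsection*{Overview of the paper}

Section~\ref{sec:rescaling} computes the limit of the conformal factor at scale
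\(\epsilon\) near \(S\).
Section~\ref{sec:existence} constructs \(\Sigma_\epsilon\) from the contraction
principle and textbook linear elliptic theory.
Section~\ref{sec:location}, which is independent of the previous two, shows that
trapped domains shrink to \(S\).
Section~\ref{sec:proof} carries out the sweep and proves both theorems.

\section{The conformal factor in rescaled coordinates}
\label{sec:rescaling}

We begin by choosing Fermi coordinates at each \(p \in S\).
Identify \(T_pS\) with \(\R^m\) isometrically, and let \(\phi_p\) be the local
parametrization of \(S\) as a graph over \(T_pS\), with \(\phi_p(0) = p\).
Project an orthonormal basis of \(N_pS\) to \(N_{\phi_p(y)}S\) and apply the
Gram--Schmidt process.
This gives linear isometries \(e_p(y) \colon \R^{k+2} \to N_{\phi_p(y)}S\).
For \(\xi = (y,z) \in \R^m \times \R^{k+2}\) put
\[
\Phi_p(\xi) \coloneqq \phi_p(y) + e_p(y) z .
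\]
The differential \(A_p \coloneqq d\Phi_p(0)\) is orthogonal.
Since \(S\) is compact and embedded, there is an \(r > 0\) with the following
properties.
The normal exponential map is an embedding on the vectors of length less than
\(r\).
Each \(\Phi_p\) is defined and \(2\)-bi-Lipschitz on \(\{|y| < r,\ |z| < r\}\),
where its derivatives of each order are bounded independently of \(p\).
Finally, \(\phi_p(\{|y| < r\})\) contains \(S \cap B_{r/2}(p)\).

Now rescale by setting
\[
\Psi_{p,\epsilon}(\xi) \coloneqq \epsilon^{-1} A_p^{-1}\bigl(\Phi_p(\epsilon\xi) - p\bigr),
\quad
\delta_{p,\epsilon} \coloneqq \Psi_{p,\epsilon}^* \delta,
\quad
u_{p,\epsilon}(\xi) \coloneqq u_\epsilon(\Phi_p(\epsilon\xi)).
\]
Thus \(\delta_{p,\epsilon}\) and \(u_{p,\epsilon}\) represent
\(\epsilon^{-2}\delta\) and \(u_\epsilon\) in the chart
\(\xi \mapsto \Phi_p(\epsilon\xi)\).

\begin{lem}\label{lem:limit}
Let \(D \coloneqq \int_{\R^m} (1+|\eta|^2)^{(2-n)/2} \, d\eta\), with \(D = 1\)
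if \(m = 0\).
As \(\epsilon \to 0\),
\[
\delta_{p,\epsilon} \to \delta
\qquad\text{and}\qquad
u_{p,\epsilon} \to u_* \coloneqq 1 + D|z|^{-k}
\]
with all derivatives, uniformly in \(p\) and on compact subsets of
\(\{z \neq 0\}\).
\end{lem}

\begin{proof}
By Taylor's theorem, \(\Psi_{p,\epsilon}\) tends to the identity with all
derivatives, uniformly in \(p\) and on compact subsets of \(\R^n\).
This gives the first limit.

Let \(\xi\) range over a compact subset of \(\{z \neq 0\}\).
For small \(\epsilon\) we have \(\Phi_p(\epsilon\xi) \in B_{r/4}(p)\), so the part
of \(S\) outside \(\phi_p(\{|y| < r\})\) contributes \(O(\epsilon^k)\) to
\(u_{p,\epsilon}\) and to each of its derivatives.
After the substitution \(q = \phi_p(\epsilon\eta)\), the remaining part
contributes
\[
\int_{|\eta| < r/\epsilon}
|\Psi_{p,\epsilon}(\xi) - \Psi_{p,\epsilon}(\eta,0)|^{2-n} J_p(\epsilon\eta) \, d\eta,
\]
where \(J_p \leq 2^m\) is the Jacobian of \(\phi_p\), and \(J_p(0) = 1\).
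The bi-Lipschitz bound gives
\[
|\Psi_{p,\epsilon}(\xi) - \Psi_{p,\epsilon}(\eta,0)|
\geq \tfrac12 |\xi - (\eta,0)|
\geq C^{-1}(1+|\eta|).
\]
So the integrand and each of its \(\xi\)-derivatives are uniformly bounded by
multiples of \((1+|\eta|)^{2-n}\), which is integrable since \(n-2 > m\).
For bounded \(\eta\) they converge uniformly to \(|\xi-(\eta,0)|^{2-n}\) and its
\(\xi\)-derivatives.
The integral therefore converges, in the stated sense, to
\(\int_{\R^m} (|y-\eta|^2 + |z|^2)^{(2-n)/2} \, d\eta = D|z|^{-k}\).
\end{proof}

The cylinder \(\{|z| = t\}\) has \(H = (k+1)/t\).
On it, \(u_* H + c\,\partial_\nu u_*\) equals
\begin{equation}\label{eq:cylinder}
h(t) \coloneqq \frac{k+1}{t}\bigl(1 + Dt^{-k}\bigr) - ckDt^{-k-1}
= \frac{k+1}{t}\left(1 - \frac{a^k}{t^k}\right),
\end{equation}
where \(a > 0\) is defined by \(a^k = D(ck-k-1)/(k+1)\).
The right hand side of this definition is positive because \(c > 2\) and
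\(k \geq 1\).
We will only need that \(h(a) = 0\) and \(h'(a) = k(k+1)/a^2 > 0\).

\section{The existence of minimal graphs}
\label{sec:existence}

In this section we perturb the tube of radius \(a\epsilon\) around \(S\) to a
minimal hypersurface.
The parameter \(\epsilon\) is always small, and \(C\) denotes constants which are
independent of \(p\) and \(\epsilon\).

Let \(Z_s \coloneqq \{y \in \R^m \mid |y| \leq s\} \times \mathbb S^{k+1}\).
A function \(f\) on \(UNS\) has the local representatives
\[
f_{p,\epsilon}(y,\theta)
\coloneqq f\bigl(\phi_p(\epsilon y), e_p(\epsilon y)\theta\bigr),
\qquad (y,\theta) \in Z_2 .
\]
Fix \(\alpha \in (0,1)\).
For \(j = 0, 2\) we equip \(C^{j,\alpha}(UNS)\) with the norm
\[
\|f\|_{j,\epsilon} \coloneqq \sup_{p \in S} \|f_{p,\epsilon}\|_{C^{j,\alpha}(Z_1)} .
\]
It is equivalent to the usual H\"older norm, uniformly so when \(\epsilon\) stays
away from zero.
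Two points of \(Z_2\) at distance at most \(1/4\) lie in the part \(Z_1\) of the
chart centered at the base point of either one.
The changes of chart have the form
\((y,\theta) \mapsto (\epsilon^{-1}\tau(\epsilon y), R(\epsilon y)\theta)\), with
\(\tau\) and the orthogonal matrix \(R\) uniformly Lipschitz, and so they are
uniformly Lipschitz themselves.
Consequently
\begin{equation}\label{eq:overlap}
\|f_{p,\epsilon}\|_{C^{0,\alpha}(Z_2)} \leq C \|f\|_{0,\epsilon}.
\end{equation}

For \(f \in C^{2,\alpha}(UNS)\) with \(0 < f < 2a\), let
\(M_\epsilon(f) \in C^{0,\alpha}(UNS)\) be the value of
\(\epsilon\,\Theta_\epsilon\) on the graph
\(\{p + \epsilon f(p,\omega)\omega\}\), with the normal pointing away from \(S\).
We want to solve \(M_\epsilon(f) = 0\).
Let \(L_\epsilon \coloneqq M_\epsilon'(a)\) be the linearization at the constant
function \(a\).

\begin{lem}\label{lem:operator}
The operators \(M_\epsilon\) have the following properties.
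\begin{enumerate}
\item[(i)] \(\|M_\epsilon(a)\|_{0,\epsilon} \to 0\) as \(\epsilon \to 0\).
\item[(ii)] If \(\|\varphi\|_{2,\epsilon} \leq a/2\), then for all \(\psi\)
\[
\|M_\epsilon'(a+\varphi)\psi - L_\epsilon\psi\|_{0,\epsilon}
\leq C \|\varphi\|_{2,\epsilon} \|\psi\|_{2,\epsilon}.
\]
\item[(iii)] As \(\epsilon \to 0\), the coefficients of \(L_\epsilon\) in the chart
at \(p\) converge smoothly on \(Z_2\), uniformly in \(p\), to those of
\[
L_* \coloneqq -(1 + Da^{-k})\bigl(\Delta_y + a^{-2}\Delta_\theta\bigr) + h'(a).
\]
\end{enumerate}
\end{lem}

\begin{proof}
In the chart \(\xi \mapsto \Phi_p(\epsilon\xi)\), the graph is the zero set of
\(w \coloneqq |z| - f_{p,\epsilon}(y, z/|z|)\).
On this set \(M_\epsilon(f)\) equals
\[
u_{p,\epsilon} \div \frac{\nabla w}{|\nabla w|}
+ c \, \frac{\langle \nabla u_{p,\epsilon}, \nabla w \rangle}{|\nabla w|},
\]
computed in the metric \(\delta_{p,\epsilon}\).
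Since \(dw \neq 0\), this is a smooth function \(Q_{p,\epsilon}\) of
\((y,\theta)\) and of the derivatives of \(f_{p,\epsilon}\) of orders \(0\), \(1\)
and \(2\).
By Lemma~\ref{lem:limit}, \(Q_{p,\epsilon}\) converges with all derivatives to the
function \(Q_*\) formed in the same way from \(\delta\) and \(u_*\).
The convergence is uniform in \(p\) and on compact sets of arguments with
\(f > 0\).

On the constant function \(a\), the value of \(Q_*\) is \(h(a) = 0\).
This proves (i).
The coefficients of \(M_\epsilon'(f)\) are first derivatives of
\(Q_{p,\epsilon}\) evaluated on \(f_{p,\epsilon}\).
The derivatives of \(Q_{p,\epsilon}\) up to order three are uniformly bounded on
the arguments occurring in (ii), so (ii) follows from the fundamental theorem of
calculus and the product inequality for H\"older norms.
Finally, in the metric \(\delta\) the function \(|\nabla w|^2 - 1\) is quadratic
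in the derivatives of \(f\).
Computing \(\Delta w\) in polar coordinates for \(z\), we find that \(Q_*\) equals
\[
h(f) - (1 + Df^{-k})\bigl(\Delta_y f + f^{-2}\Delta_\theta f\bigr)
\]
up to terms which are at least quadratic in the derivatives of \(f\).
Its linearization at \(a\) is \(L_*\), which proves (iii).
\end{proof}

We use three standard facts about real scalar elliptic operators of second order;
see \cite[Chapters~5 and 6]{GT}.
The first is the interior Schauder estimate
\[
\|\psi\|_{C^{2,\alpha}(Z_1)}
\leq C \Bigl( \|L\psi\|_{C^{0,\alpha}(Z_2)} + \sup_{Z_2} |\psi| \Bigr),
\]
in which \(C\) depends on the linear operator \(L\) only through its ellipticity
constant and the \(C^{0,\alpha}\) norms of its coefficients.
The second is the Fredholm alternative: on a closed manifold, such an operator
\(C^{2,\alpha} \to C^{0,\alpha}\) with smooth coefficients is invertible if it is
injective.
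The third is that \(C^{2,\alpha}\) solutions of quasilinear elliptic equations
with smooth coefficients are smooth.

\begin{lem}\label{lem:inverse}
For small \(\epsilon\) the operator \(L_\epsilon\) is invertible, and
\(\|\psi\|_{2,\epsilon} \leq C \|L_\epsilon\psi\|_{0,\epsilon}\).
\end{lem}

\begin{proof}
By Lemma~\ref{lem:operator}(iii), the matrix of second order coefficients of
\(L_\epsilon\) is uniformly negative definite in our charts, and the zeroth order
coefficient is at least \(\kappa \coloneqq h'(a)/2 > 0\).
Consider a point where \(|\psi|\) is maximal.
After a change of sign it is a nonnegative maximum of \(\psi\), and there
\(L_\epsilon\psi \geq \kappa\psi\).
Hence \(\sup|\psi| \leq \kappa^{-1} \sup|L_\epsilon\psi|\).
The Schauder estimate in each chart and \eqref{eq:overlap} now give the stated
inequality, and the Fredholm alternative gives invertibility.
\end{proof}

\begin{prop}\label{prop:existence}
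There are \(\epsilon_0 \in (0, r/(2a))\) and smooth functions
\(f_\epsilon \colon UNS \to [a/2, 3a/2]\), for \(0 < \epsilon \leq \epsilon_0\),
such that
\begin{enumerate}
\item[(i)] \(\Theta_\epsilon = 0\) and \(H > 0\) on
\(\Sigma_\epsilon \coloneqq \{p + \epsilon f_\epsilon(p,\omega)\omega \mid (p,\omega) \in UNS\}\),
\item[(ii)] the map \(\epsilon \mapsto f_\epsilon\) is continuous from
\((0,\epsilon_0]\) to \(C^0(UNS)\).
\end{enumerate}
\end{prop}

\begin{proof}
The solutions of \(M_\epsilon(a+\varphi) = 0\) are the fixed points of
\[
T_\epsilon(\varphi) \coloneqq \varphi - L_\epsilon^{-1} M_\epsilon(a+\varphi).
\]
By Lemmas~\ref{lem:operator}(ii) and \ref{lem:inverse}, the derivative
\(T_\epsilon'(\varphi) = L_\epsilon^{-1}(L_\epsilon - M_\epsilon'(a+\varphi))\)
has norm at most \(1/2\) on a ball \(\{\|\varphi\|_{2,\epsilon} \leq b\}\), where
\(b \in (0,a/2]\) does not depend on \(\epsilon\).
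By Lemmas~\ref{lem:operator}(i) and \ref{lem:inverse} we have
\(\|T_\epsilon(0)\|_{2,\epsilon} \to 0\).
So for small \(\epsilon\) the map \(T_\epsilon\) is a contraction of this ball
into itself.
Its unique fixed point \(\varphi_\epsilon\) in the ball satisfies
\[
\|\varphi_\epsilon\|_{2,\epsilon} \leq 2\|T_\epsilon(0)\|_{2,\epsilon} \to 0 .
\]
The function \(f_\epsilon \coloneqq a + \varphi_\epsilon\) solves the minimal
surface equation of a smooth metric, and is therefore smooth.
Its local representatives tend to \(a\) in \(C^2\), and
\(\delta_{p,\epsilon} \to \delta\).
Hence \(\epsilon H \to (k+1)/a\) uniformly on \(\Sigma_\epsilon\), and (i) holds
if \(\epsilon_0\) is small.

For (ii), let \(\epsilon_i \to \epsilon\) in \((0,\epsilon_0]\).
The functions \(\varphi_{\epsilon_i}\) are bounded in \(C^{2,\alpha}(UNS)\), so
they form a precompact set in \(C^2(UNS)\).
Every subsequential limit \(\varphi\) satisfies \(M_\epsilon(a+\varphi) = 0\), and
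passing to the limit in each chart shows that \(\|\varphi\|_{2,\epsilon} \leq b\).
By uniqueness \(\varphi = \varphi_\epsilon\).
Thus \(\varphi_{\epsilon_i} \to \varphi_\epsilon\).
\end{proof}

\section{The location of trapped domains}
\label{sec:location}

We next show that trapped domains cannot stay away from \(S\) as
\(\epsilon \to 0\).
Let \(G(x) \coloneqq \log|x|\) if \(n = 3\), and
\(G(x) \coloneqq -|x|^{3-n}/(n-3)\) if \(n > 3\).
In both cases \(\nabla G = |x|^{1-n} x\).
Define a smooth function on \(\R^n \setminus S\) by
\[
F(x) \coloneqq |x|^2 + \int_S G(x-q) \, dq .
\]
All derivatives and traces in this section are Euclidean.

\begin{lem}\label{lem:F}
The trace of \(\nabla^2 F\) over any hyperplane is at least \(2(n-1)\).
Moreover, \(F(x) \to -\infty\) as \(x\) approaches \(S\).
\end{lem}

\begin{proof}
We have \(\nabla^2 G = |x|^{1-n}\bigl(I - (n-1)|x|^{-2}\, x \otimes x\bigr)\).
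For a unit vector \(\nu\) this gives
\[
\tr_{\nu^\perp} \nabla^2 G = (n-1)|x|^{-n-1} \langle x,\nu\rangle^2 \geq 0 .
\]
The first claim follows by integrating over \(S\) and adding the contribution
\(2(n-1)\) of \(|x|^2\).

If \(m = 0\), which is always the case when \(n = 3\), the integral is a finite
sum and the second claim is clear.
Otherwise \(n - 3 \geq m \geq 1\), and for \(p \in S\) Fatou's lemma gives
\[
\liminf_{x \to p} \int_S |x-q|^{3-n} \, dq \geq \int_S |p-q|^{3-n} \, dq = \infty .
\qedhere
\]
\end{proof}

\begin{prop}\label{prop:location}
Let \(U\) be an open neighborhood of \(S\).
If \(\epsilon\) is sufficiently small, then \(U\) contains every trapped domain
for \(g_\epsilon\).
\end{prop}

\begin{proof}
Since \(F \to \infty\) at infinity, \(F\) has a lower bound \(\beta \in \R\) on
\(\R^n \setminus U\).
By Lemma~\ref{lem:F}, the set \(E \coloneqq \{F \geq \beta\}\) is closed in
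\(\R^n\) and has positive distance from \(S\).
At infinity \(|\nabla F| = O(|x|)\) and \(|\nabla v| = O(|x|^{1-n})\), so
\[
\Lambda \coloneqq \sup_E |\nabla F|\,|\nabla v| < \infty .
\]
Neither \(E\) nor \(\Lambda\) depends on \(\epsilon\).

Let \(K\) be a trapped domain for \(g_\epsilon\) which is not contained in \(U\).
Then \(F\) attains its maximum over \(K \setminus S\) at a point \(x \in E\).
By Lemma~\ref{lem:F} the Hessian of \(F\) is nowhere negative semidefinite, so
\(x \in \partial K\).
At \(x\) we then have \(\nabla F = |\nabla F|\,\nu\), where \(\nu\) is the outward
normal, and
\[
0 \geq \Delta_{\partial K} F
= \tr_{\nu^\perp}\nabla^2 F - H\,\partial_\nu F
\geq 2(n-1) - H\,|\nabla F| .
\]
On the other hand, \(\Theta_\epsilon \leq 0\) and \(u_\epsilon \geq 1\) imply by
\eqref{eq:Theta} that \(H \leq c\,\epsilon^k |\nabla v|\).
Therefore \(2(n-1) \leq c\Lambda\epsilon^k\), which fails for small \(\epsilon\).
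\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

It remains to compare trapped domains with the hypersurfaces of
Proposition~\ref{prop:existence}.
For \(0 < \lambda \leq \epsilon_0\) let
\[
\Omega_\lambda \coloneqq
\{ p + t\omega \mid (p,\omega) \in UNS,\ 0 \leq t \leq \lambda f_\lambda(p,\omega) \}.
\]
Since \(0 < \lambda f_\lambda < r\), this is a compact neighborhood of \(S\), and
its boundary \(\Sigma_\lambda\) is smooth and diffeomorphic to \(UNS\).

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:location}, for all sufficiently small
\(\epsilon < \epsilon_0\) every trapped domain \(K\) for \(g_\epsilon\) lies in
\(\Omega_{\epsilon_0}\).
Fix such \(\epsilon\) and \(K\).
By Proposition~\ref{prop:existence}(ii) there is a least
\(\lambda \in [\epsilon,\epsilon_0]\) with \(K \subseteq \Omega_\lambda\).

Suppose that \(\lambda > \epsilon\).
Then \(K\) meets \(\Sigma_\lambda\), since otherwise compactness and the same
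continuity would allow us to decrease \(\lambda\).
At a common point, \(\partial K\) touches \(\Sigma_\lambda\) from the inside.
The two hypersurfaces have the same outward normal there, and
\(H(\partial K) \geq H(\Sigma_\lambda)\).
Using \eqref{eq:Theta}, \eqref{eq:affine} and
Proposition~\ref{prop:existence}(i), we obtain at this point
\[
0 \geq \Theta_\epsilon(\partial K)
\geq \Theta_\epsilon(\Sigma_\lambda)
= \bigl(1 - (\epsilon/\lambda)^k\bigr) H(\Sigma_\lambda) > 0 .
\]
This is impossible, so \(K \subseteq \Omega_\epsilon\).

The set \(\Omega_\epsilon\) is itself a trapped domain, because
\(\Theta_\epsilon = 0\) on its boundary.
Hence the trapped region is \(\Omega_\epsilon \setminus S\), and its boundary in
\(\R^n \setminus S\) is \(\Sigma_\epsilon\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:filled}]
Let \(W \coloneqq \{x \mid \dist(x,S) \geq a\epsilon/2\}\) and choose
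\(t_0 > \sup_W u_\epsilon\).
Let \(\chi\) be a smooth nondecreasing concave function with \(\chi(t) = t\) for
\(t \leq t_0\) which is constant for \(t \geq t_0 + 1\).
By Fatou's lemma \(u_\epsilon \to \infty\) at \(S\), so
\(\tilde u \coloneqq \chi(u_\epsilon)\) extends to a smooth positive function on
\(\R^n\) which is constant near \(S\).
Since \(u_\epsilon\) is harmonic,
\(\Delta\tilde u = \chi''(u_\epsilon)|\nabla u_\epsilon|^2 \leq 0\).
Thus \(\tilde g \coloneqq \tilde u^{4/(n-2)}\delta\) has nonnegative scalar
curvature, and it agrees with \(g_\epsilon\) on a neighborhood of \(W\).

In proving that \(K \subseteq \Omega_\epsilon\) we used the sign of the mean
curvature of \(\partial K\) only at a point of the fixed set \(E\) and at a point
of some \(\Sigma_\lambda\) with \(\lambda > \epsilon\).
We did not use that \(\partial K\) avoids \(S\).
For small \(\epsilon\), the set \(W\) contains \(E\) and every \(\Sigma_\lambda\)
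with \(\lambda \geq \epsilon\).
The same argument therefore shows that the trapped region of \(\tilde g\) is
\(\Omega_\epsilon\).
\end{proof}

\begin{rem}
Dahl and Larsson suggest in \cite[Section~1]{DL} that \(S\) could be allowed to
have components \(S_j\) of different dimensions \(m_j \leq n-3\).
The proof above covers this case if the conformal factor is written as
\(1 + \mu v\), where \(v\) is the sum of the potentials of the components.
Apply Sections~\ref{sec:rescaling} and \ref{sec:existence} to each \(S_j\) with
\(\epsilon = \mu^{1/(n-m_j-2)}\); the other components only enter the term
\(O(\epsilon^k)\) in the proof of Lemma~\ref{lem:limit}.
In \eqref{eq:affine}, in Section~\ref{sec:location} and in the proof of
Theorem~\ref{thm:main}, use \(\mu\) as the parameter in place of \(\epsilon^k\).
For small \(\mu\), the outermost apparent horizon then consists of one smooth
graph over each \(UNS_j\).
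\end{rem}

\end{document}
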